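\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\DeclareMathOperator{\argmin}{argmin}

\title{A short proof of Bras's theorem on Gibbs measures\\ with degenerate minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Bras's nested expansion of a function $f$ at a strict polynomial minimum of order $2p$, and of the resulting limit theorems for the Gibbs measures with density proportional to $e^{-f/t}$, with one or several wells. A single argument covers all orders. The Taylor terms which could diverge after rescaling vanish as soon as the even ones do, because a non-negative polynomial with zero mean is zero. The even ones vanish up to order $8$ because $1/j+j/p\ge 2/\sqrt p\ge 1$ for $p\le4$. The rescaled measures are shown to converge in total variation.
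\end{abstract}

\section{Introduction}

Let $f:\mathbb{R}^d\to\mathbb{R}$ be a function to be minimized. Simulated annealing and Langevin algorithms try to sample from the Gibbs measure $\pi_t$, whose density is proportional to $e^{-f/t}$, at a small temperature $t>0$. Their accuracy therefore depends on how fast $\pi_t$ concentrates on $\argmin(f)$; see for instance \cite{BP21}.

Around a minimum $x^\star$ with positive definite Hessian, the fluctuations are Gaussian of size $t^{1/2}$ \cite{Hwa80,AH10}. Athreya and Hwang \cite{AH10} allow degenerate minima, provided that a suitable anisotropic rescaling of $f$ is given and satisfies a domination condition. The very general Laplace method of Ievlev \cite{Iev26} also takes the rescaling as an input. Bras \cite{Bra22} constructs it from the derivatives of $f$. At a strict polynomial minimum of order $2p$, his algorithm returns an orthogonal matrix $B$, exponents $\alpha_1,\ldots,\alpha_d$ and a polynomial $g$ depending on all its variables, such that
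\begin{equation}
\label{eq:limit}
\frac1t\Big[f\big(x^\star+B\cdot(t^{\alpha_1}h_1,\ldots,t^{\alpha_d}h_d)\big)-f(x^\star)\Big]\underset{t\to0}{\longrightarrow} g(h).
\end{equation}
This is always true for $p\le4$. For $p\ge5$ it is true under a hypothesis, \eqref{eq:H} below, on the even terms of the Taylor expansion.

\medskip

The difficulty is to show that every Taylor term carrying a negative power of $t$ in \eqref{eq:limit} is zero. The only proof we know of is the original one \cite[Sections 4.3--4.9]{Bra22}. It treats $p=1,2,3,4$ in turn, eliminating lists of cross terms with the help of the preceding order. It then treats $p\ge5$ by a separate induction which extracts an extremal term.

Our purpose is to remove both the case analysis and the induction. Bras points to the even terms as the obstruction for $p\ge5$, and we make them the whole proof. One integration over a cube shows that \eqref{eq:H} implies \eqref{eq:limit}, for every $p$. One application of the arithmetic-geometric mean inequality shows that \eqref{eq:H} is automatic for $p\le4$, which also explains why the threshold is the order $8$. No individual cross term is ever examined. Apart from this we only use Taylor's formula and dominated convergence; no result of \cite{Bra22} or \cite{AH10} is assumed.

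\medskip

The theorems, the algorithm and the hypothesis \eqref{eq:H} are due to Bras. Looking at the part of lowest weight of the Taylor expansion is the first step of his proof for $p\ge5$, and is classical in the study of minima through Newton diagrams \cite{Vas77,Sek15}. It is also classical that a non-zero non-negative polynomial contains an even monomial (see \cite{Rez78} for a more precise statement), and the proof of this by averaging is folklore. Our passage from the expansion to the measures is the usual Laplace argument, as in \cite{AH10}, with a comparison to a homogeneous gauge as used for example in \cite{Iev26}. What we contribute is the reduction of all orders to these facts through the inequality \eqref{eq:amgm}, together with a stronger counter-example for $p\ge5$.

\medskip

Section \ref{sec:notations} fixes the notations, and Section \ref{sec:gibbs} states the limit theorems and the algorithm. Section \ref{sec:expansion} states and proves the expansion of $f$. Section \ref{sec:proofs} deduces the limit theorems from it.

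\section{Definitions and notations}
\label{sec:notations}

We write $(e_1,\ldots,e_d)$ for the canonical basis of $\mathbb{R}^d$, $\mathcal{B}(x,r)$ for an open Euclidean ball and $p_E$ for the orthogonal projection onto a subspace $E$. For $t>0$ and $\alpha,h\in\mathbb{R}^d$, we set $t^\alpha\ast h:=(t^{\alpha_1}h_1,\ldots,t^{\alpha_d}h_d)$. A function is coercive if it tends to $+\infty$ at infinity. The point $x^\star$ being given, $T_k:=\nabla^kf(x^\star)$ is the symmetric tensor of the derivatives of order $k$, and $T_k\cdot v_1\otimes\cdots\otimes v_k$ is its value on the vectors $v_1,\ldots,v_k$.

When $f\ge0$, $e^{-f}\in L^1(\mathbb{R}^d)$ and $0<t\le1$, we let $\pi_t$ be the probability measure with density proportional to $e^{-f/t}$, and $X_t$ a random vector with law $\pi_t$.

\begin{definition}
The class $\mathscr{A}_p(x^\star)$ consists of the functions $f\in\mathcal{C}^{2p}(\mathbb{R}^d,\mathbb{R})$ with a local minimum at $x^\star$. This minimum is strict polynomial of order $2p$, and we write $f\in\mathscr{A}^\star_p(x^\star)$, if
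\begin{equation}
\label{eq:strict}
\sum_{k=2}^{2p}\frac1{k!}T_k\cdot v^{\otimes k}>0\quad\text{for all small enough } v\ne0,
\end{equation}
and if no smaller $p$ has this property.
\end{definition}

\section{Convergence of Gibbs measures}
\label{sec:gibbs}

\subsection{Setting of the problem}
\label{sec:setting}

Let $f\in\mathscr{A}_p(x^\star)$ and let $\mathbb{R}^d=E_1\oplus\cdots\oplus E_p$ be an orthogonal decomposition, where some $E_j$ may be $\{0\}$. An orthogonal matrix $B$ is \emph{adapted} if its columns list a basis of $E_1$, then a basis of $E_2$, and so on. Given such a matrix, we say that the variable $h_l$ has \emph{level} $j$ if $Be_l\in E_j$, and we then set $\alpha_l:=1/(2j)$.

For a non-zero tuple $n=(n_1,\ldots,n_p)$ of non-negative integers, define its degree and its \emph{weight} by
$$ |n|:=\sum_{j=1}^p n_j,\qquad w(n):=\sum_{j=1}^p\frac{n_j}{2j}\ \ge\ \frac{|n|}{2p}. $$
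For $|n|\le2p$, and so in particular for $w(n)\le1$, put
$$ P_n(h):=\frac{1}{n_1!\cdots n_p!}\,T_{|n|}\cdot p_{E_1}(Bh)^{\otimes n_1}\otimes\cdots\otimes p_{E_p}(Bh)^{\otimes n_p}. $$
The candidate for the limit in \eqref{eq:limit} is
\begin{equation}
\label{eq:g}
g:=\sum_{w(n)=1}P_n .
\end{equation}
Bras's hypothesis on the decomposition, which does not depend on the choice of $B$, is
\begin{equation}
\label{eq:H}
P_n=0\quad\text{whenever $w(n)<1$ and $n_1,\ldots,n_p$ are all even.}\tag{H}
\end{equation}
The problem is to find a decomposition such that, for every adapted $B$, \eqref{eq:limit} holds and $g$ depends on each of its variables.

\subsection{Main results}

\begin{theorem}[Single well case]
\label{thm:single}
Let $f\in\mathscr{A}_p^\star(0)$ be coercive, with $\argmin(f)=\{0\}$, $f(0)=0$ and $e^{-f}\in L^1(\mathbb{R}^d)$. Let $(E_j)_j$, $B$, $\alpha$ and $g$ be given by Algorithm \ref{algo} below at $x^\star=0$, and assume \eqref{eq:H} if $p\ge5$. Then \eqref{eq:limit} holds and $g$ depends on each of its variables. If moreover $g$ is coercive, then $e^{-g}\in L^1(\mathbb{R}^d)$ and, as $t\to0$, the law of
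$$ t^{-\alpha}\ast(B^{-1}X_t) $$
converges in total variation, hence weakly, to the law with density proportional to $e^{-g}$.
\end{theorem}

\begin{algorithm}[Bras]
\label{algo}
Let $f\in\mathscr{A}_p(x^\star)$.
\begin{enumerate}
\item Start from $F_0:=\mathbb{R}^d$ and, for $1\le k<p$, form the subspace
$$ F_k:=\big\{v\in F_{k-1}:\ T_{2k}\cdot v\otimes u^{\otimes 2k-1}=0\ \text{ for all }u\in F_{k-1}\big\}. $$
\item Set $E_k:=F_{k-1}\cap F_k^\perp$ for $k<p$ and $E_p:=F_{p-1}$. Thus $F_{k-1}=E_k\oplus\cdots\oplus E_p$ for $1\le k\le p$.
\item Take any adapted $B$, with $\alpha$ and $g$ as in Section \ref{sec:setting}.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Multiple well case]
\label{thm:multiple}
Let $f$ be coercive, with $\min f=0$, $\argmin(f)=\{x_1^\star,\ldots,x_m^\star\}$ and $e^{-f}\in L^1(\mathbb{R}^d)$. For each $i$, suppose that $f\in\mathscr{A}^\star_{p_i}(x_i^\star)$, and let $B_i$, $\alpha^{(i)}$, $g_i$ be given by Algorithm \ref{algo} at $x_i^\star$. Assume that every $g_i$ is coercive and that \eqref{eq:H} holds at every $x_i^\star$ with $p_i\ge5$. Set
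$$ Z_i:=\int_{\mathbb{R}^d}e^{-g_i},\qquad a_i:=\sum_{l=1}^d\alpha^{(i)}_l,\qquad J:=\{i:\ a_i=\min(a_1,\ldots,a_m)\}. $$
Then the $Z_i$ are finite and, as $t\to0$:
\begin{enumerate}
\item $\pi_t$ converges weakly to $\big(\sum_{i\in J}Z_i\big)^{-1}\sum_{i\in J}Z_i\,\delta_{x_i^\star}$.
\item Let $\delta>0$ be such that the balls $\mathcal{B}(x_i^\star,\delta)$ are disjoint. For every $i\in\{1,\ldots,m\}$, the law of $t^{-\alpha^{(i)}}\ast\big(B_i^{-1}(X_t-x_i^\star)\big)$ given $X_t\in\mathcal{B}(x_i^\star,\delta)$ converges in total variation to the law with density $e^{-g_i}/Z_i$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark:} These are Theorems 4 and 6 of \cite{Bra22}, where the rescaled laws are stated to converge weakly. We have written the centering at $x_i^\star$ explicitly.

\section{Expansion of $f$ at a degenerate local minimum}
\label{sec:expansion}

\subsection{Statement for any order $p$}

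\begin{theorem}
\label{thm:main}
Let $p\ge1$ and $f\in\mathscr{A}_p(x^\star)$.
\begin{enumerate}
\item For every orthogonal decomposition satisfying \eqref{eq:H} and every adapted $B$, the convergence \eqref{eq:limit} holds uniformly on compact sets, with $g$ given by \eqref{eq:g}.
\item If $p\le4$, the decomposition of Algorithm \ref{algo} satisfies \eqref{eq:H}.
\item If $f\in\mathscr{A}^\star_p(x^\star)$ and the decomposition of Algorithm \ref{algo} satisfies \eqref{eq:H}, then for every adapted $B$ the polynomial $g$ depends on each of its variables.
\end{enumerate}
On the other hand, for every $p\ge5$ there is a function in $\mathscr{A}_p^\star(0)$ for which no orthogonal decomposition satisfies both \eqref{eq:H} and the conclusion of point 3.
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item This contains \cite[Theorem 7]{Bra22}. The coordinate-free form of the limit given there is obtained by setting $v=Bh$, since $B(t^\alpha\ast h)=\sum_jt^{1/(2j)}p_{E_j}(v)$.
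\item The last assertion needs a non-degeneracy requirement on $g$, because the trivial choice $E_1=\mathbb{R}^d$ always satisfies \eqref{eq:H}.
\end{enumerate}

\subsection{Proof of the convergence under \eqref{eq:H}}
\label{sec:convergence}

Set $\varphi(h):=f(x^\star+Bh)-f(x^\star)$. By the multinomial formula, the Taylor polynomial of order $2p$ of $\varphi$ at $0$ is $\sum_{1\le|n|\le2p}P_n$. For each $j$, the polynomial $P_n$ is homogeneous of degree $n_j$ in the variables of level $j$. Hence $P_n(t^\alpha\ast h)=t^{w(n)}P_n(h)$, and distinct $P_n$ have no monomial in common. Since $\|t^\alpha\ast h\|^{2p}\le t\|h\|^{2p}$ for $t\le1$, Taylor's formula gives
\begin{equation}
\label{eq:taylor}
\varphi(t^\alpha\ast h)=\sum_{1\le|n|\le2p}t^{w(n)}P_n(h)+o(t),
\end{equation}
uniformly for $h$ in a compact set. Point 1 therefore follows once we show that \eqref{eq:H} implies
\begin{equation}
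\label{eq:vanish}
P_n=0\quad\text{whenever } w(n)<1 .
\end{equation}

\begin{proof}[Proof of \eqref{eq:vanish}]
Otherwise, let $w_0<1$ be the least weight of a tuple $n$ with $P_n\neq0$. The polynomial $R:=\sum_{w(n)=w_0}P_n$ is not zero. By \eqref{eq:taylor} and since $x^\star$ is a local minimum,
$$ R(h)=\lim_{t\to0}t^{-w_0}\varphi(t^\alpha\ast h)\ge0\quad\text{for all } h, $$
so that $\int_{[-1,1]^d}R>0$. But by \eqref{eq:H}, each non-zero summand $P_n$ of $R$ has some odd $n_j$, and so changes sign when the variables of level $j$ do. Hence $\int_{[-1,1]^d}R=0$, a contradiction.
\end{proof}

\subsection{Proofs of \eqref{eq:H} for $p\le4$ and of the dependence on every variable}

We now take the decomposition of Algorithm \ref{algo}. For $1\le k<p$, let $Q_k$ be the sum of the $P_n$ with $|n|=2k$ and $n_1=\cdots=n_{k-1}=0$, that is,
$$ Q_k(h)=\frac1{(2k)!}\,T_{2k}\cdot p_{F_{k-1}}(Bh)^{\otimes2k}. $$
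It contains no variable of level less than $k$. If $h_l$ has level at least $k$, then
$$ \frac{\partial Q_k}{\partial h_l}(h)=\frac1{(2k-1)!}\,T_{2k}\cdot Be_l\otimes p_{F_{k-1}}(Bh)^{\otimes2k-1}. $$
By the definition of $F_k$, this vanishes identically if and only if $Be_l\in F_k$, that is, if and only if $h_l$ has level greater than $k$. Thus
\begin{equation}
\label{eq:Qk}
\text{the variables occurring in $Q_k$ are exactly those of level $k$.}
\end{equation}
In particular, the only summand of $Q_k$ which can be non-zero is the one with $n_k=2k$, and it has weight $1$.

\begin{proof}[Proof of point 2]
Let $n\ne0$ have even entries and $w(n)<1$. Write $|n|=2k$; then $k<p$, because $k/p\le w(n)$. Let $j$ be the first index with $n_j\ne0$, so that $n_j\ge2$. If $j\le k-1$, then
\begin{equation}
\label{eq:amgm}
w(n)\ \ge\ \frac{2}{2j}+\frac{2k-2}{2p}\ \ge\ \frac1j+\frac jp\ \ge\ \frac2{\sqrt p}\ \ge\ 1,
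\end{equation}
which is excluded. So $j\ge k$, and $P_n$ is a summand of $Q_k$ with weight different from $1$. Hence $P_n=0$.
\end{proof}

\begin{proof}[Proof of point 3]
A variable of level $k<p$ occurs in $Q_k$ by \eqref{eq:Qk}, and hence in $g$. Let $h_l$ have level $p$. By \eqref{eq:strict}, the Taylor polynomial of $\varphi$ does not vanish identically on the axis $\mathbb{R}e_l$, so it contains a monomial $h_l^r$ with $r\le2p$. The corresponding weight $r/(2p)$ is at least $1$ by \eqref{eq:vanish}. It is therefore equal to $1$, and this monomial occurs in $g$.
\end{proof}

\subsection{Counter-example for $p\ge5$}

This section proves the last assertion of Theorem \ref{thm:main} and is not used afterwards. Bras shows with $x^4+x^2y^4+y^{10}$ that the decomposition of Algorithm \ref{algo} may violate \eqref{eq:H}. The following variant rules out every decomposition:
$$ f(x,y,z):=x^6+x^2y^6+y^{10}+z^{2p}. $$
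It belongs to $\mathscr{A}^\star_p(0)$, since it has degree $2p$, is positive outside $0$, and its Taylor polynomials of lower order vanish on the $z$-axis.

Take any orthogonal decomposition satisfying \eqref{eq:H}. Let $j$ be the largest index such that the linear form $x$ is not zero on $E_j$, and set $\bar x:=x\circ p_{E_j}$. Define $k,\bar y$ from $y$ and $r,\bar z$ from $z$ in the same way. If $v=Bh$ lies outside the kernels of $\bar x$, $\bar y$ and $\bar z$, the four non-negative terms of $f(B(t^\alpha\ast h))$ are equivalent, as $t\to0$, to
$$ t^{3/j}\,\bar x(v)^6,\qquad t^{1/j+3/k}\,\bar x(v)^2\bar y(v)^6,\qquad t^{5/k}\,\bar y(v)^{10},\qquad t^{p/r}\,\bar z(v)^{2p}. $$
By point 1, all four exponents of $t$ are at least $1$. So $j\le3$, $k\le5$ and $(j,k)\ne(3,5)$. Moreover $1/j+3/k\ne1$, because $(j-1)(k-3)=3$ has no solution in this range. Thus the second term, and at least one of the first and third, contribute nothing to $g$.

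It follows that $g(h)$ is a polynomial in only two of $\bar x(v),\bar y(v),\bar z(v)$, and which two does not depend on $B$. The common kernel of these two forms is not $\{0\}$ and is stable under every projection $p_{E_s}$, so it contains a unit vector lying in some $E_s$. For an adapted $B$ having this vector as a column, $g$ does not depend on the corresponding variable. \qed

\section{Proofs of Theorems \ref{thm:single} and \ref{thm:multiple} from Theorem \ref{thm:main}}
\label{sec:proofs}

We work under the assumptions of Theorem \ref{thm:multiple}, allowing $m=1$. Fix $\delta>0$ such that the balls $\mathcal{B}(x_i^\star,\delta)$ are disjoint.

\subsection{Contribution of one well}

Fix a well and drop its index $i$. Let $\varphi(h)=f(x^\star+Bh)$ as before, and set
$$ N(h):=\sum_{l=1}^d|h_l|^{1/\alpha_l},\qquad S:=\{N=1\}. $$
The set $S$ is compact, and for all $s>0$ we have $N(s^\alpha\ast h)=sN(h)$ and $g(s^\alpha\ast h)=sg(h)$. Letting $s\to+\infty$ in the last identity, we see that $g>0$ on $S$, since $g$ is coercive.

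Every $y\ne0$ can be written $y=s^\alpha\ast u$ with $s=N(y)$ and $u\in S$. By Theorem \ref{thm:main}, the convergence \eqref{eq:limit} is uniform on $S$. So for all small enough $y\neq0$,
$$ \frac{\varphi(y)}{N(y)}=\frac{\varphi(s^\alpha\ast u)}{s}\ge\frac12\min_Sg>0 . $$
As $\varphi/N$ is continuous and positive on $\{0<\|y\|\le\delta\}$, there is $c>0$ such that
\begin{equation}
\label{eq:lower}
\varphi\ge cN\quad\text{on }\mathcal{B}(0,\delta).
\end{equation}
Consequently the functions
$$ \rho_t(h):=e^{-\varphi(t^\alpha\ast h)/t}\,\mathbf{1}_{\{\|t^\alpha\ast h\|<\delta\}} $$
are dominated by the integrable function $e^{-cN}$. They converge pointwise to $e^{-g}$ by \eqref{eq:limit}. By dominated convergence, $Z=\int e^{-g}$ is finite and $\rho_t\to e^{-g}$ in $L^1(\mathbb{R}^d)$.

The change of variables $x=x^\star+B(t^\alpha\ast h)$ has Jacobian $t^a$. It shows that the conditional law in point 2 of Theorem \ref{thm:multiple} has density $\rho_t/\int\rho_t$, which tends to $e^{-g}/Z$ in $L^1(\mathbb{R}^d)$. This proves that point. Restoring the index $i$, it also gives
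\begin{equation}
\label{eq:mass}
\int_{\mathcal{B}(x_i^\star,\delta)}e^{-f/t}=t^{a_i}\big(Z_i+o(1)\big).
\end{equation}

\noindent\textbf{Remark:} The bound \eqref{eq:lower} replaces a step of \cite[Section 5.1]{Bra22}, which asks that $|\varphi(t^\alpha\ast h)/t-g(h)|\le\varepsilon$ whenever $y=t^\alpha\ast h$ lies in a fixed ball. The left side equals $|\varphi(y)-g(y)|/t$, so that estimate holds for all small $t$ only if $\varphi=g$ on the ball.

\subsection{Conclusion for one or several wells}

Let $A$ be the complement of the union of the balls $\mathcal{B}(x_i^\star,\delta)$. On this closed set $f$ is continuous, positive and coercive, so $f\ge\eta$ on $A$ for some $\eta>0$. For $t\le1$,
$$ \int_Ae^{-f/t}\le e^{-\eta(1/t-1)}\int_{\mathbb{R}^d}e^{-f}, $$
which is negligible compared with every power of $t$. Together with \eqref{eq:mass}, this yields
$$ \pi_t(A)\underset{t\to0}{\longrightarrow}0,\qquad \pi_t\big(\mathcal{B}(x_i^\star,\delta)\big)\underset{t\to0}{\longrightarrow}\frac{Z_i\,\mathbf{1}_{\{i\in J\}}}{\sum_{j\in J}Z_j}. $$
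Since $\delta$ can be taken arbitrarily small, point 1 of Theorem \ref{thm:multiple} follows.

Finally, the first assertion of Theorem \ref{thm:single} is contained in Theorem \ref{thm:main}. For the second, apply point 2 of Theorem \ref{thm:multiple} with $m=1$. Removing the conditioning changes the probability of any event by at most $\pi_t(A)$, which tends to $0$. \qed

\begin{thebibliography}{Hwa80}

\bibitem[AH10]{AH10}
Krishna~B. Athreya and Chii-Ruey Hwang.
\newblock Gibbs measures asymptotics.
\newblock {\em Sankhya A}, 72(1):191--207, 2010.

\bibitem[BP21]{BP21}
Pierre Bras and Gilles Pag\`es.
\newblock Convergence of Langevin-Simulated Annealing algorithms with multiplicative noise.
\newblock arXiv:2109.11669, 2021.

\bibitem[Bra22]{Bra22}
Pierre Bras.
\newblock Convergence rates of Gibbs measures with degenerate minimum.
\newblock {\em Bernoulli}, 28(4), 2022.
\newblock Our numbering and comments refer to the arXiv version, arXiv:2101.11557.

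\bibitem[Hwa80]{Hwa80}
Chii-Ruey Hwang.
\newblock Laplace's method revisited: weak convergence of probability measures.
\newblock {\em Ann. Probab.}, 8(6):1177--1182, 1980.

\bibitem[Iev26]{Iev26}
Pavel Ievlev.
\newblock Laplace asymptotics near stratified minimum sets.
\newblock arXiv:2608.02626, 2026.

\bibitem[Rez78]{Rez78}
Bruce Reznick.
\newblock Extremal PSD forms with few terms.
\newblock {\em Duke Math. J.}, 45(2):363--374, 1978.

\bibitem[Sek15]{Sek15}
Yoshiyuki Sekiguchi.
\newblock Notes on optimality conditions using Newton diagrams and sums of squares.
\newblock {\em Serdica Math. J.}, 41:431--456, 2015.

\bibitem[Vas77]{Vas77}
Victor~A. Vasil'ev.
\newblock Asymptotic exponential integrals, Newton's diagram, and the classification of minimal points.
\newblock {\em Funct. Anal. Appl.}, 11(3):163--172, 1977.

\end{thebibliography}

\end{document}
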